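\documentclass[11pt]{amsart}

\usepackage{amssymb,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\dd}{\mathbb{D}}
\newcommand{\Ss}{\mathbb{S}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\W}{\mathscr{W}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\dtext}{\textnormal d}
\newcommand{\onto}{\xrightarrow[]{{}_{\!\!\textnormal{onto\,\,}\!\!}}}
\DeclareMathOperator{\id}{id}
\def\le{\leqslant}
\def\ge{\geqslant}

\begin{document}

\title{Bi-Sobolev extensions by factorization}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 46E35, 30C62}
\keywords{Sobolev homeomorphisms, Sobolev extensions, Douglas condition, Beurling-Ahlfors extension.}

\begin{abstract}
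We give a short proof of the theorem of Koski and Onninen which describes the boundary values of disk homeomorphisms in $\W^{1,p}$ with inverse in $\W^{1,q}$. The extension is $B^{-1}\circ A$, where $A$ and $B$ come from one averaging formula and both have Lipschitz inverses. Its differential, and that of its inverse, are bounded pointwise by difference quotients of the respective boundary maps.
\end{abstract}

\maketitle

\section{Introduction}

Beurling and Ahlfors~\cite{BA} extended quasisymmetric maps to quasiconformal ones by averaging them over intervals. A quasiconformal self-map of the unit disk $\dd\subset\C$ and its inverse both have finite Dirichlet energy. One may retain only this property, and ask which homeomorphisms $\varphi$ of the circle $\Ss=\partial\dd$ have a homeomorphic extension $h$ with
\[
\int_\dd \abs{Dh(x)}^p\,\dtext x+\int_\dd\abs{Dh^{-1}(y)}^q\,\dtext y<\infty ,
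\]
for $p=q=2$ or for any other pair of exponents. Throughout, matrices carry the operator norm. The trace theorem forces $\varphi$ to satisfy the \emph{$p$-Douglas condition}
\begin{equation}\label{eq:douglas}
\int_\Ss\int_\Ss\left|\frac{\varphi(\xi)-\varphi(\eta)}{\xi-\eta}\right|^p\abs{\dtext\xi}\,\abs{\dtext\eta}<\infty ,
\end{equation}
and it imposes the $q$-Douglas condition on $\varphi^{-1}$.

The difficulty in the converse is that a single homeomorphism has to obey both estimates. The harmonic extension takes care of $h$, but it can fail for $h^{-1}$ already when $p=q=2$, see \cite[Theorem~1.2 and Example~1.3]{KO}. Koski and Onninen proved that the two conditions are nevertheless sufficient.

\begin{theorem}[{\cite[Theorem~1.5]{KO}}]\label{thm:main}
Let $1\le p,q<\infty$. For a homeomorphism $\varphi\colon\Ss\onto\Ss$ the following are equivalent.
\begin{enumerate}
\item[(i)] The $p$-Douglas condition holds for $\varphi$, and the $q$-Douglas condition holds for $\varphi^{-1}$.
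\item[(ii)] There is a homeomorphism $h\colon\overline\dd\onto\overline\dd$, equal to $\varphi$ on $\Ss$, with $h\in\W^{1,p}(\dd,\C)$ and $h^{-1}\in\W^{1,q}(\dd,\C)$.
\end{enumerate}
\end{theorem}

The proof in~\cite{KO} flattens the boundary and discretizes~\eqref{eq:douglas}. It then merges and splits the dyadic intervals of each generation by a stopping rule, interpolates on a triangulation, and estimates the two energies by separate arguments. Zhu~\cite{Zhu} carried the theorem over to Orlicz-Sobolev spaces with the same construction. We know of no other proof.

Here we replace the construction by a formula. Call a continuous, strictly increasing function $f\colon\R\to\R$ a \emph{lift} if $f(\theta+2\pi)=f(\theta)+2\pi$, and write
\[
Q_f(\theta,t)=\frac{f(\theta+t)-f(\theta)}{t},\qquad t>0 .
\]
Every sense-preserving homeomorphism of $\Ss$ has the form $\varphi(e^{i\theta})=e^{if(\theta)}$ for some lift $f$, and then $f^{-1}$ is a lift of $\varphi^{-1}$. We obtain Theorem~\ref{thm:main} from a pointwise statement, in which no exponents appear and no regularity is assumed.

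\begin{theorem}\label{thm:pointwise}
A sense-preserving homeomorphism $\varphi\colon\Ss\onto\Ss$ with lift $f$ extends to a homeomorphism $h\colon\overline\dd\onto\overline\dd$ which is a $\mathscr C^1$-diffeomorphism of $\dd\setminus\{0\}$ onto itself and satisfies, for $0<r<1$ and $\theta\in\R$,
\begin{align}
\abs{Dh(re^{i\theta})}&\le 3+3\,Q_f(\theta,1-r),\label{eq:forward}\\
\abs{Dh^{-1}(re^{i\theta})}&\le 3+3\,Q_{f^{-1}}(\theta,1-r).\label{eq:backward}
\end{align}
\end{theorem}

The idea is to factor the boundary map before extending it:
\begin{equation}\label{eq:factor}
f=b^{-1}\circ a,\qquad\text{where}\quad a=\frac{\id+f}{2},\quad b=\frac{\id+f^{-1}}{2}.
\end{equation}
The factor $a$ is as regular as $f$, the factor $b$ is as regular as $f^{-1}$, and neither shrinks any interval by more than half. For this reason their extensions $A$ and $B$ by averaging have Lipschitz inverses. So $h=B^{-1}\circ A$ is as regular as $A$, while $h^{-1}=A^{-1}\circ B$ is as regular as $B$.

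The ingredients have earlier sources. Up to scaling, \eqref{eq:factor} is Minty's parametrization of a monotone graph by the sum of its coordinates~\cite{Mi}, see also~\cite{AA}. The average we use is one of the two from which the Beurling-Ahlfors extension is built. Composition with a Lipschitz homeomorphism was used in~\cite{KO21} for the extension problem with no condition on the inverse. Koskela, Li, Zhou and Zhu~\cite[Sections~2 and~3]{KLZZ} construct $\W^{1,1}$-extensions which, like ours, preserve each circle $\abs z=r$. They also mix a smoothed lift with a translation, but with a weight that tends to zero at the boundary. What appears to be new here is the use of~\eqref{eq:factor} to separate the estimate for $h$ from the estimate for $h^{-1}$.

\section{Preliminaries}

We first express the Douglas condition in terms of the lift.

\begin{proposition}\label{pro:lift}
Let $1\le p<\infty$. A sense-preserving homeomorphism $\varphi\colon\Ss\onto\Ss$ with lift $f$ satisfies~\eqref{eq:douglas} if and only if
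\begin{equation}\label{eq:liftdouglas}
\int_0^1\int_0^{2\pi}Q_f(\theta,t)^p\,\dtext\theta\,\dtext t<\infty .
\end{equation}
For $p<2$ this is always the case.
\end{proposition}

\begin{proof}
Since $f-\id$ is periodic, $f$ is uniformly continuous. Choose $\delta\in(0,1)$ with $f(\theta+\delta)-f(\theta)\le\pi$ for all $\theta$. As $2s/\pi\le\abs{e^{is}-1}\le s$ for $0\le s\le\pi$, we have
\begin{equation}\label{eq:chord}
\frac2\pi\,Q_f(\theta,t)\le\left|\frac{\varphi(e^{i(\theta+t)})-\varphi(e^{i\theta})}{e^{i(\theta+t)}-e^{i\theta}}\right|\le\frac\pi2\,Q_f(\theta,t),\qquad 0<t\le\delta .
\end{equation}
The integrand of~\eqref{eq:douglas} is symmetric, and it is bounded where the angle between $\xi$ and $\eta$ exceeds $\delta$. The integrand of~\eqref{eq:liftdouglas} is bounded where $t>\delta$. This proves the equivalence.

Finally, $\int_0^{2\pi}Q_f\,\dtext\theta=2\pi$ by periodicity, and $Q_f\le2\pi/t$ for $t\le 1$. Hence the integral in~\eqref{eq:liftdouglas} is at most $(2\pi)^p\int_0^1t^{1-p}\,\dtext t$, which is finite for $p<2$.
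\end{proof}

As in~\cite{KO}, the necessity of the Douglas conditions comes from the classical trace theorem of Gagliardo~\cite{Ga}: \emph{if $1<p<\infty$ and $h\in\W^{1,p}(\dd,\C)$ is continuous on $\overline\dd$, then $\varphi=h|_\Ss$ satisfies~\eqref{eq:douglas}.} It plays no part in the construction or in its estimates.

\section{The bi-Sobolev extension}

We begin by extending a single factor.

\begin{lemma}\label{lem:factor}
Let $a$ be a lift with $Q_a\ge\frac12$. For $0\le r\le1$ define
\[
A(re^{i\theta})=re^{iu(\theta,1-r)},\qquad\text{where}\quad u(\theta,t)=\int_0^1a(\theta+st)\,\dtext s .
\]
Then $A\colon\overline\dd\onto\overline\dd$ is a homeomorphism with $A(e^{i\theta})=e^{ia(\theta)}$. It is a $\mathscr C^1$-diffeomorphism of $\dd\setminus\{0\}$ onto itself, and on this set
\[
\abs{DA(re^{i\theta})}\le\sqrt6\,Q_a(\theta,1-r),\qquad\abs{DA^{-1}}\le\sqrt6 .
\]
\end{lemma}

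\begin{proof}
The function $u$ is continuous on $\R\times[0,1]$, each $u(\cdot,t)$ is a lift, and $u(\cdot,0)=a$. Thus $A$ is continuous, has the stated boundary values, and maps each circle $\abs z=r$ bijectively onto itself. By compactness it is a homeomorphism of $\overline\dd$.

For $t>0$ we have $u(\theta,t)=\frac1t\int_\theta^{\theta+t}a(s)\,\dtext s$. So $u$ is $\mathscr C^1$ there, with
\[
u_\theta=\frac{a(\theta+t)-a(\theta)}{t}=Q_a\ge\frac12,\qquad u_t=\frac{a(\theta+t)-u(\theta,t)}{t}.
\]
Since $a(\theta)\le u(\theta,t)\le a(\theta+t)$, it follows that $0\le u_t\le u_\theta$.

Now $\partial_rA=(1-iru_t)e^{iu}$ and $\frac1r\partial_\theta A=iu_\theta e^{iu}$, where $t=1-r$. In the orthonormal frames $(e^{i\theta},ie^{i\theta})$ and $(e^{iu},ie^{iu})$ this reads
\[
DA=\begin{pmatrix}1&0\\-ru_t&u_\theta\end{pmatrix},\qquad
(DA)^{-1}=\begin{pmatrix}1&0\\ ru_t/u_\theta&1/u_\theta\end{pmatrix}.
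\]
By the inverse function theorem, $A$ is a $\mathscr C^1$-diffeomorphism of $\dd\setminus\{0\}$. Summing the squares of the entries gives
\[
\abs{DA}^2\le1+2u_\theta^2\le6u_\theta^2,\qquad\abs{(DA)^{-1}}^2\le1+1+4=6 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pointwise}]
The functions $a=\frac12(\id+f)$ and $b=\frac12(\id+f^{-1})$ are lifts, and
\[
Q_a=\tfrac12(1+Q_f)\ge\tfrac12,\qquad Q_b=\tfrac12(1+Q_{f^{-1}})\ge\tfrac12 .
\]
Let $A$ and $B$ be the homeomorphisms that Lemma~\ref{lem:factor} assigns to them, and put
\[
h=B^{-1}\circ A .
\]
This is a homeomorphism of $\overline\dd$ and a $\mathscr C^1$-diffeomorphism of $\dd\setminus\{0\}$. Since $b\circ f=\frac12(f+\id)=a$, we have $B\circ\varphi=A$ on $\Ss$; that is, $h=\varphi$ on $\Ss$. The chain rule and the lemma give
\[
\abs{Dh(re^{i\theta})}\le\sqrt6\,\abs{DA(re^{i\theta})}\le6\,Q_a(\theta,1-r)=3+3\,Q_f(\theta,1-r),
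\]
which is~\eqref{eq:forward}. The same line applied to $h^{-1}=A^{-1}\circ B$ is~\eqref{eq:backward}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Replacing $\varphi$ and $h$ by their complex conjugates affects neither (i) nor (ii), so we may assume that $\varphi$ is sense-preserving.

Suppose that (i) holds, and take $h$ from Theorem~\ref{thm:pointwise}. By~\eqref{eq:forward} and Proposition~\ref{pro:lift},
\[
\int_\dd\abs{Dh(x)}^p\,\dtext x\le3^p\int_0^1\int_0^{2\pi}\big(1+Q_f(\theta,t)\big)^p\,\dtext\theta\,\dtext t<\infty .
\]
The map $h$ is bounded, and in $\dd$ it is $\mathscr C^1$ along every line that misses the origin. Integration by parts along such lines shows that its classical partial derivatives are weak derivatives in $\dd$. Hence $h\in\W^{1,p}(\dd,\C)$. In the same way~\eqref{eq:backward} gives $h^{-1}\in\W^{1,q}(\dd,\C)$.

Conversely, (ii) implies (i) by the trace theorem applied to $h$ and to $h^{-1}$. If an exponent equals $1$, the corresponding Douglas condition holds automatically by Proposition~\ref{pro:lift}.
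\end{proof}

\begin{remark}
The extension does not depend on $p$ or $q$. In particular, for every $\varphi$ the one map $h$ lies, together with its inverse, in $\W^{1,p}(\dd,\C)$ for all $1\le p<2$. This is \cite[Corollary~1.6]{KO}.

Nor do powers play a special role. Let $\Phi\colon[0,\infty)\to[0,\infty)$ be nondecreasing with $\Phi(2s)\le C\,\Phi(s)$. Then $\Phi(\abs{Dh})\le\Phi(6)+C^3\Phi(Q_f)$ by~\eqref{eq:forward}. In view of~\eqref{eq:chord}, the function $\Phi(\abs{Dh})$ is integrable over $\dd$ whenever~\eqref{eq:douglas} holds with $\Phi$ in place of the $p$-th power. The same applies to $h^{-1}$ and $\varphi^{-1}$ with a second such function. This recovers the extension part of \cite[Theorem~1.1]{Zhu}.
\end{remark}

\end{document}
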